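\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Derivation of the multi-dimensional Aw--Rascle system]{Derivation of the multi-dimensional Aw--Rascle system from particle and Euler-alignment dynamics}
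\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dissipative Aw--Rascle model of crowd motion from deterministic particles, and as the local limit of its nonlocal version. The results hold on the torus of any dimension, for as long as the limit stays smooth and free of vacuum. We first treat every smooth compactly supported kernel, every smooth offset with positive derivative, including singular congestion laws, and any finite number of interpenetrating groups. For one group, power-law offsets and Bessel or Gaussian kernels, we then prove a relative energy estimate for measure solutions that is uniform in the interaction range $\eps$. It shows that the mollified density of $N$ independently placed particles converges strongly if and only if $N\eps^d\to\infty$. As a consequence of the first result, the Euler-alignment system with a concentrating Hessian kernel converges to a pressureless Navier--Stokes system with density-dependent viscosity.
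\end{abstract}

\keywords{Aw--Rascle model, Euler-alignment system, nonlocal-to-local limit, particle approximation, measure solutions, relative energy}
\subjclass[2020]{35Q70, 35Q35, 35B25, 82C22}

\maketitle

\section{Introduction}

Continuum models of traffic and crowds describe many individuals, each of whom has a preferred velocity and departs from it in order to avoid the others. For the one-dimensional model of Aw, Rascle and Zhang \cite{AR,Zh} this picture is a theorem: the model is a limit of follow-the-leader dynamics \cite{AKMR,DFR}. The proofs use the ordering of vehicles on a line, which has no analogue for pedestrians.

We consider the multi-dimensional, or dissipative, Aw--Rascle system
\begin{equation}\label{AR}
\left\{\begin{array}{l}
\partial_t\rho+\DIV(\rho u)=0,\\
\partial_t(\rho w)+\DIV(\rho w\otimes u)=0,\\
u=w-\nabla p(\rho),
\end{array}\right.\qquad\text{in }(0,T)\times\T^d .
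\end{equation}
Here $w$ is the desired velocity, $u$ is the actual velocity, and the increasing function $p$ is the \emph{offset}. The system was proposed for pedestrian flows in \cite{ABDM}, with the singular law $p(\rho)=(\rho^{-1}-\rho_{\max}^{-1})^{-\gamma}$.

Its natural microscopic counterpart consists of $N$ particles with masses $m_i$ and constant desired velocities $w_i$. They perceive the density through a mollifier $\eta_\eps$ of width $\eps$:
\begin{equation}\label{part}
\dot x_i=w_i-\nabla\pi_\eps[\rho^N_t](x_i),\qquad
\rho_t^N=\sum_{i=1}^Nm_i\delta_{x_i(t)},\qquad
\pi_\eps[\rho]:=\eta_\eps*p(\eta_\eps*\rho).
\end{equation}
For $p(\rho)=\rho$ we have $\pi_\eps[\rho]=K_\eps*\rho$ with $K_\eps=\eta_\eps*\eta_\eps$. The velocities $v_i=\dot x_i$ then satisfy
\[
\dot v_i=-\sum_jm_jD^2K_\eps(x_i-x_j)(v_i-v_j),
\]
which is the Cucker--Smale model with a Hessian communication weight \cite{ST,Kim,PP}. The purpose of this paper is to pass from \eqref{part} to \eqref{AR} as $N\to\infty$ and $\eps\to0$.

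For \eqref{AR} itself, measure-valued solutions and weak--strong uniqueness were obtained in \cite{CGZ}, local regular solutions in \cite{CPZ}, and non-unique weak solutions in \cite{CFZ}. The nonlocal model has been studied for a \emph{fixed} kernel. Chaudhuri, Peszek, Szlenk and Zatorska \cite{CPSZ} derived it from particles. Wo\'znicki and Zatorska \cite{WZ} constructed measure solutions and proved weak--strong uniqueness; see also \cite{GRSW,CCT}. The stability constant in \cite{WZ} depends on $\|D^2K\|_{W^{1,\infty}}$, which here is of order $\eps^{-d-3}$. That result also assumes $D^2K\ge0$, which is impossible for an approximate identity. Local limits are known for one-dimensional traffic models whose offset contains no derivative, see for instance \cite{ACCGK}. To our knowledge, \eqref{AR} with $d\ge2$ has not been derived either from particles or from the nonlocal model.

When all $w_i$ are equal, \eqref{part} is the blob method for nonlinear diffusion \cite{Oe90,LMG,CCP,CEW}. Oelschl\"ager \cite{Oe90} allowed $N$ to grow like a power of $1/\eps$ for the linear offset. The gradient flow approach to general offsets in \cite{CEW} needs $N$ exponentially large in $1/\eps$. Local limits for several species with a non-degenerate coupling were obtained in \cite{BE,DHPP}. In our setting all groups feel the same potential, so the coupling has rank one.

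Our first contribution concerns general kernels and offsets. We show that smooth solutions of the nonlocal model satisfy Sobolev bounds independent of $\eps$. In the variables $(\rho,w)$ the energy estimate loses a derivative, because only the mollified total density is dissipated. We estimate the inverse flow maps instead, using a good unknown in the sense of Alinhac \cite{Al}. We then compare particles with these solutions. Monotonicity of $p$ removes all negative powers of $\eps$ from the linear part of the error. As in the analysis of vortex methods \cite{BM}, high accuracy of the quadrature takes care of the nonlinear part. For particles started on a grid it suffices that $N\ge\eps^{-d-\delta}$ for some $\delta>0$.

Our second contribution reaches the exact threshold $N\eps^d\to\infty$ for random data, for particular kernels. It is based on the relative energy method \cite{Da}. We handle the kinetic part as in \cite{WZ}: a positive semi-definite defect measure is controlled by its trace, and the densities are compared in the Wasserstein distance following \cite{FK}. To this we add the relative internal energy of the mollified density. For a quadratic energy and Hamiltonian dynamics, this device and the use of Bessel-type kernels go back to Oelschl\"ager \cite{Oe91}. Neither contribution says anything about times after the smooth solution has broken down.

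Section \ref{S2} contains the definitions and statements, and Section \ref{S3} the auxiliary inequalities. The results for general kernels are proved in Section \ref{S4}, with the uniform Sobolev bounds deferred to Appendix \ref{App}. The relative energy estimate and its consequences are proved in Section \ref{S5}.

\section{Setting, hypotheses and the main results}\label{S2}

Let $d\ge1$, $\T^d=\R^d/\mathbb Z^d$ and $0<\eps\le1$. Functions and measures on $\T^d$ are identified with periodic ones on $\R^d$, and trajectories are lifted to $\R^d$. For a function $k$ on $\R^d$ we put $k_\eps(z)=\eps^{-d}k(z/\eps)$. For a vector field $A$, the symbol $\nabla A$ denotes the Jacobian matrix $(\partial_jA_i)$. We write $\|\cdot\|_s$ for the norm of $L^s(\T^d)$ and $d_2$ for the quadratic Wasserstein distance. The constants $c,C>0$ may depend on $p$, $\eta$, $T$, the limit solution and the fixed exponents in a statement. They never depend on $\eps$ or $N$.

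\begin{Ass}[The offset]\label{A:p}
We use one of the following conditions.
\begin{enumerate}
\item[(i)] $p\in C^\infty(I)$ and $p'>0$ on an open interval $I\subset(0,\infty)$.
\item[(ii)] $p(\rho)=\rho^\gamma$ with $\gamma>0$, and $I=(0,\infty)$.
\end{enumerate}
\end{Ass}

\begin{Ass}[The kernel]\label{A:k}
The kernel $\eta$ is an even probability density on $\R^d$ of one of the following types.
\begin{enumerate}
\item[(i)] $\eta$ is smooth and supported in a ball $B(0,R)$.
\item[(ii)] $\eta$ is the Bessel kernel, $\hat\eta(\xi)=(1+|\xi|^2)^{-\ell}$, where $\ell$ is an integer with $2\ell>d+2$.
\item[(iii)] $\eta$ is the Gaussian, $\hat\eta(\xi)=e^{-|\xi|^2/2}$.
\end{enumerate}
\end{Ass}

To include crossing streams, we allow $M\ge1$ groups to occupy the same region.

\begin{Ass}[The initial data]\label{A:d}
For $a=1,\dots,M$, the functions $r_a^0>0$ and the vector fields $W_a^0$ are smooth on $\T^d$. The total density $r^0=\sum_ar_a^0$ has integral one and takes values in $I$.
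\end{Ass}

\begin{Def}\label{D:smooth}
A \emph{smooth solution of the local system} is a family $r_a>0$, $W_a$ in $C^\infty([0,T]\times\T^d)$ such that $r=\sum_ar_a$ takes values in $I$ and
\begin{equation}\label{loc}
\partial_tr_a+\DIV(r_aU_a)=0,\qquad \partial_tW_a+(U_a\cdot\nabla)W_a=0,\qquad U_a=W_a-\nabla p(r).
\end{equation}
A \emph{smooth solution of the nonlocal system}, denoted $(\rho_a^\eps,w_a^\eps)$, is defined in the same way with the velocities
\[
u_a^\eps=w_a^\eps-\nabla\pi_\eps[\rho^\eps],\qquad\rho^\eps=\sum_a\rho_a^\eps .
\]
\end{Def}

For $M=1$, \eqref{loc} is \eqref{AR}. We denote by $Y_a(t,\alpha)$ the flow of $U_a$. Since $W_a$ is transported,
\[
\partial_tY_a=W_a^0(\alpha)-\nabla p(r)(t,Y_a),\qquad Y_a(0,\alpha)=\alpha .
\]

\begin{Def}\label{D:lag}
Let $\Omega$ be a probability space of labels, write $\av{\cdot}$ for the integral over $\Omega$, and let $X_0,\omega\in L^2(\Omega;\R^d)$. A \emph{Lagrangian solution} is a $C^1$ curve $X_t\in L^2(\Omega;\R^d)$ with
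\begin{equation}\label{lag}
\dot X_t=\omega-\nabla\pi_\eps[\rho_t](X_t),\qquad \rho_t=\text{the law of $X_t$ on }\T^d,
\end{equation}
such that $\eta_\eps*\rho_t$ takes values in $I$.
\end{Def}

For fixed $\eps$ the right-hand side of \eqref{lag} is locally Lipschitz in $X$. Hence Lagrangian solutions are unique, and they can be continued as long as the values of $\eta_\eps*\rho_t$ stay in a compact subset of $I$. For the positive kernels of Assumption \ref{A:k}(ii), (iii) and $I=(0,\infty)$ they are global. The particle system \eqref{part} is the case $\Omega=\{1,\dots,N\}$.

The next notion is modelled on that of \cite{WZ}, with the energy inequality imposed on the desired velocity.

\begin{Def}\label{D:meas}
A triple $(\rho,w,\nu)$ is a \emph{measure solution} of the nonlocal system with data $(\rho_0,w_0)$ if the following hold, with $u=w-\nabla\pi_\eps[\rho]$.
\begin{enumerate}
\item $\rho_t$ is a weakly continuous curve of probability measures and $w\in L^\infty(0,T;L^2(\rho_t))$. Moreover, $\nu_t$ is a weakly measurable family of measures with values in the positive semi-definite symmetric matrices.
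\item For all scalar $\phi\in C^1([0,T]\times\T^d)$ and all $t$,
\[
\Big[\int\phi\diff\rho_s\Big]_{s=0}^{s=t}=\int_0^t\!\!\int(\partial_t\phi+u\cdot\nabla\phi)\diff\rho_s\diff s .
\]
\item For all vector fields $\phi\in C^1([0,T]\times\T^d)$ and almost all $t$,
\[
\Big[\int\phi\cdot w\diff\rho_s\Big]_{s=0}^{s=t}=\int_0^t\!\!\int w\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\diff\rho_s\diff s+\int_0^t\!\!\int\nabla\phi:\diff\nu_s\diff s .
\]
\item For almost all $t$, $\ \int|w|^2\diff\rho_t+\tr\nu_t(\T^d)\le\int|w_0|^2\diff\rho_0<\infty$.
\end{enumerate}
\end{Def}

A Lagrangian solution with $\omega=w_0(X_0)$ gives a measure solution. One takes for $w(t,x)$ the conditional mean of $\omega$ given $X_t=x$, and for $\nu_t$ its conditional covariance times $\rho_t$. In particular, this applies to particles with distinct initial positions.

Our first result is the local limit.

\begin{thm}\label{T:loc}
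Let Assumptions \ref{A:p}(i), \ref{A:k}(i) and \ref{A:d} hold.
\begin{enumerate}
\item System \eqref{loc} has a smooth solution with data $(r_a^0,W_a^0)$ on some interval $[0,T_0]$, and smooth solutions are unique.
\item Let $[0,T]$ be any interval on which this solution exists. For small $\eps$, the nonlocal system has a smooth solution on $[0,T]$ with the same data. For every $k\in\mathbb N$ and $\theta<2$,
\[
\sup_{t\le T}\sum_a\Big(\|\rho_a^\eps-r_a\|_{C^k}+\|w_a^\eps-W_a\|_{C^k}+\|u_a^\eps-U_a\|_{C^k}\Big)\le C\eps^\theta .
\]
\end{enumerate}
\end{thm}

For the second result we give each particle a label $(\alpha_i,a_i)$, and put $x_i(0)=\alpha_i$ and $w_i=W^0_{a_i}(\alpha_i)$.

\begin{thm}\label{T:part}
In the setting of Theorem \ref{T:loc}(2), fix $\delta>0$ and $\theta<2$. Choose the labels in one of the following ways.
\begin{enumerate}
\item[(G)] They run through $(h\mathbb Z^d\cap[0,1)^d)\times\{1,\dots,M\}$, where $1/h\in\mathbb N$ and $h\le\eps^{1+\delta}$. The masses are proportional to $r^0_{a_i}(\alpha_i)$ and sum to one.
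\item[(R)] They are independent with law $r_a^0(\alpha)\diff\alpha$, the masses are $1/N$, and $N\ge\eps^{-2d-4-\delta}$.
\end{enumerate}
Then, for small $\eps$, the solution of \eqref{part} exists on $[0,T]$ and satisfies
\begin{align*}
\sup_{t\le T}\sum_im_i|x_i(t)-Y_{a_i}(t,\alpha_i)|^2+\int_0^T\|\eta_\eps*\rho_t^N-r\|_2^2\diff t&\le C\eps^{2\theta},\\
\sup_{t\le T}\|\eta_\eps*\rho_t^N-r\|_\infty^2+\int_0^T\sum_im_i|\dot x_i-\partial_tY_{a_i}(t,\alpha_i)|^2\diff t&\le C\eps^2 .
\end{align*}
In case \emph{(R)} this holds with probability at least $1-\exp(-\eps^{-\delta/2})$.
\end{thm}

\begin{rem}
The exponent in (G) cannot be taken below $1$. Let $p(\rho)=\rho$ on $[0,\infty)$, $M=1$ and $h\ge4R\eps$. Free motion keeps the particles at least $2R\eps$ apart for a time independent of $\eps$, and $\nabla K_\eps(0)=0$. So the particles do move freely, and the offset is absent from the limit.
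\end{rem}

\begin{cor}
In Theorem \ref{T:loc} let $M=1$ and $p(\rho)=\rho$. Then $(\rho^\eps,u^\eps)$ solves the Euler-alignment system, with momentum equation
\[
\partial_t(\rho^\eps u^\eps)+\DIV(\rho^\eps u^\eps\otimes u^\eps)=-\rho^\eps\int D^2K_\eps(x-y)\big(u^\eps(x)-u^\eps(y)\big)\rho^\eps(y)\diff y .
\]
Its limit $(r,U)$ solves the pressureless Navier--Stokes system, with momentum equation
\[
\partial_t(rU_i)+\DIV(rU_iU)=\frac12\sum_j\partial_j(r^2\partial_iU_j)+\frac12\partial_i(r^2\DIV U),\qquad i=1,\dots,d.
\]
\end{cor}

\begin{proof}
The desired velocity has zero material derivative. By the continuity equation, the material derivative of $\nabla K_\eps*\rho^\eps$ is the integral in the first formula. Likewise,
\[
(\partial_t+U\cdot\nabla)\partial_ir=-\partial_i(r\DIV U)-\sum_j\partial_iU_j\,\partial_jr .
\]
Multiplying this by $-r$ gives the right-hand side of the second formula.
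\end{proof}

For the remaining results $M=1$ and $p(\rho)=\rho^\gamma$. Put
\[
e(\rho)=\frac{\rho^{\gamma+1}}{\gamma+1},\qquad e(\rho|r)=e(\rho)-e(r)-p(r)(\rho-r).
\]
We compare a measure solution with a smooth solution $(r,W)$ of \eqref{loc} by means of
\[
\cE(t)=\frac12\int|w-W|^2\diff\rho_t+\frac12\tr\nu_t(\T^d)+\int e\big(\eta_\eps*\rho_t\,\big|\,\eta_\eps*r(t)\big)\diff x .
\]
The value $\cE(0)$ is computed from the data, with $\nu_0=0$.

\begin{thm}\label{T:rel}
Let Assumption \ref{A:p}(ii) hold, and let $(r,W)$ be a smooth solution of \eqref{loc} of mass one on $[0,T]$, with $M=1$. There are $C$ and $\kappa>0$ such that every measure solution with $\cE(0)\le1$ satisfies
\begin{equation}\label{relest}
\operatorname*{ess\,sup}_{t\le T}\cE(t)+\int_0^T\!\!\int|u-U|^2\diff\rho_t\diff t\le C\mathcal B,\qquad
\sup_{t\le T}d_2^2(\rho_t,r(t))\le C\big(d_2^2(\rho_0,r^0)+\mathcal B\big).
\end{equation}
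Here $\mathcal B=\cE(0)+\eps^4$ for the Bessel kernel, and $\mathcal B=(\cE(0)+\eps)^\kappa$ for the Gaussian kernel.
\end{thm}

\begin{cor}\label{C:iid}
In the setting of Theorem \ref{T:rel}, let the $x_i(0)$ be independent with law $r^0$. Let $m_i=1/N$, $w_i=W^0(x_i(0))$ and $\eps=\eps_N\to0$. Then
\[
\sup_{t\le T}\|\eta_\eps*\rho_t^N-r(t)\|_1\to0\ \text{ in probability}\qquad\Longleftrightarrow\qquad N\eps^d\to\infty .
\]
In that case both left-hand sides in \eqref{relest} tend to zero in probability.
\end{cor}

Some restriction on the kernel is necessary in Theorem \ref{T:rel}.

\begin{prop}\label{P:counter}
There is a kernel satisfying Assumption \ref{A:k}(i) with the following property. Let $p(\rho)=\rho$ on $[0,\infty)$, and let $(r,W)$ be a smooth solution with $r^0\equiv1$. For $1/\eps\in\mathbb N$ there are solutions of \eqref{part} with $\cE(0)=0$, and with $N\eps^d$ as large as we wish, such that $\eta_\eps*\rho_t^N$ does not converge to $r(t)$ in $L^1$ at any time $t$ with $r(t)\not\equiv1$.
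\end{prop}

\section{Auxiliary inequalities}\label{S3}

We start with the standard calculus inequalities.

\begin{prop}[Moser inequalities, see {\cite[Chapter 2]{Ma}}]
Let $f,g$ be smooth on $\T^d$. If $|\beta|+|\beta'|=k$, then
\begin{equation}\label{M1}
\|\partial^\beta f\,\partial^{\beta'}g\|_2\le C\big(\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k}\big).
\end{equation}
If $\Phi(x,y)$ is smooth and $f$ takes values in a fixed compact subset of the domain of $\Phi(x,\cdot)$, then
\begin{equation}\label{M2}
\|\Phi(\cdot,f)\|_{H^k}\le C(1+\|f\|_{H^k}).
\end{equation}
\end{prop}

We shall use the following consequence. If $|\beta|=s\ge2$, then
\begin{equation}\label{M3}
\|\partial^\beta[\Phi(\cdot,f)]-D_y\Phi(\cdot,f)\,\partial^\beta f\|_2\le C(1+\|f\|_{H^{s-1}}),
\end{equation}
where $C$ also depends on $\|\nabla f\|_\infty$. To see this, differentiate the identity $\partial_j[\Phi(\cdot,f)]=\Phi_{x_j}+D_y\Phi\,\partial_jf$ another $s-1$ times. Bound the first term by \eqref{M2}. In the second term, every product in which a derivative falls on $D_y\Phi$ is bounded by \eqref{M1} with $k=s-2$ and \eqref{M2}.

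The next lemma compares two families of trajectories with the same desired velocities. Couplings of this kind underlie the fibered Wasserstein distance of \cite{PP}.

\begin{lem}\label{L:comp}
Let $\pi,\tilde\pi$ be periodic potentials of class $C^2$ in $x$. Suppose that $\dot X=\omega-\nabla\pi(t,X)$ and $\dot Z=\omega-\nabla\tilde\pi(t,Z)$ on a space of labels. Let $\rho_t,\sigma_t$ be the laws of $X_t,Z_t$. Put $Q=\pi-\tilde\pi$ and $D=\av{|X-Z|^2}$. Then
\[
\frac12D'+\int Q\diff(\rho_t-\sigma_t)\le\big(\|\nabla^2\tilde\pi\|_\infty+\|\nabla^2Q\|_\infty\big)D .
\]
\end{lem}

\begin{proof}
We have
\[
\tfrac12D'=-\av{(X-Z)\cdot(\nabla\tilde\pi(X)-\nabla\tilde\pi(Z))}-\av{(X-Z)\cdot\nabla Q(X)}.
\]
The first term is at most $\|\nabla^2\tilde\pi\|_\infty D$. For the second, Taylor's formula gives
\[
(X-Z)\cdot\nabla Q(X)\ge Q(X)-Q(Z)-\|\nabla^2Q\|_\infty|X-Z|^2 .\qedhere
\]
\end{proof}

\begin{lem}[cf.\ \cite{FK}]\label{L:W}
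Let $\rho_t$ be a weakly continuous curve of probability measures solving $\partial_t\rho+\DIV(\rho u)=0$, with $u\in L^2(\rho_t\diff t)$. Let the probability density $r$ solve the continuity equation with a smooth velocity $U$. Then
\[
\sup_{t\le T}d_2^2(\rho_t,r(t))\le C\Big(d_2^2(\rho_0,r(0))+\int_0^T\!\!\int|u-U|^2\diff\rho_t\diff t\Big).
\]
\end{lem}

\begin{proof}
By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\rho_t$ is the law at time $t$ of a random solution of $\dot X=u(t,X)$. Couple $X_0$ optimally to a point $Z_0$ with law $r(0)$, and let $\dot Z=U(t,Z)$. Then
\[
\frac{\diff}{\diff t}|X-Z|\le\|\nabla U\|_\infty|X-Z|+|u-U|(t,X).
\]
Apply Gr\"onwall's lemma, square, and take expectations.
\end{proof}

Finally, let $p(\rho)=\rho^\gamma$ and put
\[
\Psi(s)=s^2(1+|s|)^{\gamma-1},\qquad p(\rho|r)=p(\rho)-p(r)-p'(r)(\rho-r).
\]

\begin{lem}\label{L:Psi}
Let $r$ range over a compact subset of $(0,\infty)$. For $\rho\ge0$ put $g=\rho-r$ and $q=p(\rho)-p(r)$. Then, for all $y\in\R$,
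\begin{equation}\label{Psi1}
c\Psi(g)\le e(\rho|r)\le C\Psi(g),\qquad|p(\rho|r)|\le C\Psi(g),\qquad|qy|\le C\big(\Psi(g)+\Psi(y)\big).
\end{equation}
If a linear operator $S$ is bounded on $L^2(\T^d)$ and on $L^{\gamma+1}(\T^d)$, then
\begin{equation}\label{Psi2}
\int\Psi(Sf)\diff x\le C\int\Psi(f)\diff x,
\end{equation}
where $C$ depends only on $\gamma$ and on bounds for the two operator norms.
\end{lem}

\begin{proof}
The first two estimates in \eqref{Psi1}, and the bound $|q|\le C|g|(1+|g|)^{\gamma-1}$, follow from Taylor's formula for $\rho$ near $r$. For large $\rho$ they follow from the growth of the functions involved, and on the remaining compact range from continuity and strict convexity of $e$. Since $s(1+s)^{\gamma-1}$ increases on $[0,\infty)$, we get $|qy|\le C\Psi(\max\{|g|,|y|\})$.

If $\gamma\ge1$, then $\Psi(s)$ is comparable to $s^2+|s|^{\gamma+1}$, and \eqref{Psi2} is immediate. If $\gamma<1$, it is comparable to $\min\{s^2,|s|^{\gamma+1}\}$. Split $f=f_1+f_2$ with $f_1=f\mathbf 1_{|f|\le1}$. Then $\Psi(Sf)\le C(|Sf_1|^2+|Sf_2|^{\gamma+1})$, and integration gives \eqref{Psi2}.
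\end{proof}

\section{The nonlocal and particle approximations and their convergence}\label{S4}

Throughout this section Assumptions \ref{A:p}(i), \ref{A:k}(i) and \ref{A:d} hold. Take the label space $[0,1)^d\times\{1,\dots,M\}$ with the measure $r_a^0(\alpha)\diff\alpha$. Let $X_a^\eps(t,\alpha)$ be the Lagrangian solution with $X_0=\alpha$ and $\omega=W_a^0(\alpha)$.

The potential $\pi_\eps[\rho_t]$ is smooth in $x$, so $X_a^\eps(t,\cdot)$ is a smooth map of $\T^d$ homotopic to the identity. It is a diffeomorphism as long as its Jacobian does not vanish. Denoting its inverse by $A_a^\eps$, we obtain a smooth solution of the nonlocal system:
\begin{equation}\label{repr}
\rho_a^\eps=r_a^0(A_a^\eps)\det\nabla A_a^\eps,\qquad w_a^\eps=W_a^0(A_a^\eps),\qquad\partial_tA_a^\eps+(\nabla A_a^\eps)u_a^\eps=0 .
\end{equation}
Given $\Lambda>1$ and a compact interval $J\subset I$, consider the condition
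\begin{equation}\label{ctrl}
\|A_a^\eps(t)-\mathrm{id}\|_{C^3}\le\Lambda,\qquad\det\nabla A_a^\eps(t)\ge\Lambda^{-1}\quad(1\le a\le M),\qquad\rho^\eps(t,\T^d)\subset J .
\end{equation}
If it holds on $[0,t_1)$, then $\eta_\eps*\rho^\eps$ takes values in $J$ and $\det\nabla X_a^\eps$ is bounded away from zero. Hence the smooth solution continues beyond $t_1$.

\begin{prop}\label{P:unif}
Suppose that \eqref{ctrl} holds on $[0,t_1]$, with $t_1\le T$. Then for every $s\in\mathbb N$,
\[
\sup_{t\le t_1}\sum_a\Big(\|A_a^\eps-\mathrm{id}\|_{H^s}+\|\partial_tA_a^\eps\|_{H^s}\Big)\le C_s .
\]
The constant $C_s$ depends on $s$, $\Lambda$, $J$, $T$, $p$ and the data, but not on $\eps$ or $t_1$.
\end{prop}

The proof is given in Appendix \ref{App}.

\begin{proof}[Proof of Theorem \ref{T:loc} (Part 1)]
Take $\Lambda=2$ and $T=1$, and let $J$ contain the range of $r^0$ in its interior. While \eqref{ctrl} holds, Proposition \ref{P:unif} and the Sobolev embedding give $\|A_a^\eps(t)-\mathrm{id}\|_{C^3}\le Ct$. By \eqref{repr} and continuity, \eqref{ctrl} therefore holds on an interval $[0,T_0]$ independent of $\eps$.

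By the Arzel\`a--Ascoli theorem, a subsequence of $A_a^\eps$ converges in $C([0,T_0];C^k)$ for every $k$. Along it, $\rho_a^\eps$ and $w_a^\eps$ converge to limits $r_a>0$ and $W_a$, and $\pi_\eps[\rho^\eps]\to p(r)$, in the same spaces. The limit solves \eqref{loc}, and the equations show that it is also smooth in time.

Let $(r_a,W_a)$ and $(\tilde r_a,\tilde W_a)$ be two smooth solutions with the same data. Apply Lemma \ref{L:comp} to their flows, with $\pi=p(r)$ and $\tilde\pi=p(\tilde r)$. Since $\int(p(r)-p(\tilde r))(r-\tilde r)\diff x\ge0$, we get $D'\le CD$. As $D(0)=0$, the flows coincide, and so do the solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc} (Part 2)]
Let $\bar A_a(t,\cdot)$ be the inverse of $Y_a(t,\cdot)$. Choose $\Lambda$ and $J$ so that $\bar A_a$ satisfies the two inequalities in \eqref{ctrl} strictly on $[0,T]$, and $r$ takes values in the interior of $J$. Let $[0,t_1]\subset[0,T]$ be the maximal interval on which the nonlocal solution satisfies \eqref{ctrl}.

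We apply Lemma \ref{L:comp} on $[0,t_1]$ with $X=X_a^\eps$, $Z=Y_a$, $\pi=\pi_\eps[\rho^\eps]$ and $\tilde\pi=p(r)$. By \eqref{ctrl}, both potentials are bounded in $C^2$ uniformly in $\eps$. Write
\[
Q=\big(\pi_\eps[\rho^\eps]-\pi_\eps[r]\big)+\big(\pi_\eps[r]-p(r)\big).
\]
Since $\eta$ is even and $p$ is increasing,
\[
\int\big(\pi_\eps[\rho^\eps]-\pi_\eps[r]\big)(\rho^\eps-r)\diff x=\int\big(p(\eta_\eps*\rho^\eps)-p(\eta_\eps*r)\big)\,\eta_\eps*(\rho^\eps-r)\diff x\ge0 .
\]
Evenness and Taylor's formula also give
\begin{equation}\label{cons}
\|\nabla(\pi_\eps[r]-p(r))\|_\infty\le C\eps^2 .
\end{equation}
So the second part of $Q$ contributes at most $C\eps^2\av{|X-Z|}\le C\eps^2\sqrt D$ in absolute value. It follows that $D'\le C(D+\eps^4)$, and hence $D\le C\eps^4$.

Now $(A_a^\eps-\bar A_a)\circ X_a^\eps=\bar A_a\circ Y_a-\bar A_a\circ X_a^\eps$, the map $\bar A_a$ is Lipschitz, and $\det\nabla X_a^\eps\le\Lambda$. Therefore $\|A_a^\eps-\bar A_a\|_2\le C\eps^2$. Interpolating with Proposition \ref{P:unif} for large $s$, we obtain
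\begin{equation}\label{Aconv}
\sup_{t\le t_1}\|A_a^\eps-\bar A_a\|_{C^k}\le C\eps^\theta\qquad\text{for all }k\in\mathbb N,\ \theta<2 .
\end{equation}
For small $\eps$, all conditions in \eqref{ctrl} thus hold strictly at time $t_1$, which forces $t_1=T$. The stated estimate follows from \eqref{Aconv} and \eqref{repr}.
\end{proof}

The proof also shows that the maps $X_a^\eps-\mathrm{id}$ are bounded in every $C^k$ uniformly in $\eps$, and that $\|X_a^\eps-Y_a\|_\infty\le C\eps^\theta$.

We turn to the particles. Given labels and masses, define
\[
z_i(t)=X^\eps_{a_i}(t,\alpha_i),\qquad\sigma_t=\sum_im_i\delta_{z_i(t)},\qquad\Delta=\sup_{t\le T}\|\eta_\eps*(\sigma_t-\rho^\eps(t))\|_\infty .
\]
Thus $\Delta$ is the quadrature error of points that follow the smooth nonlocal flow.

\begin{lem}\label{L:stab}
There is $c_0>0$ with the following property. If $\eps$ is small and $\Delta^2\le c_0\eps^{d+4}$, then the solution of \eqref{part} exists on $[0,T]$, and
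\[
\sup_{t\le T}\sum_im_i|x_i-z_i|^2+\int_0^T\|\eta_\eps*(\rho^N_t-\rho^\eps)\|_2^2\diff t\le C\Delta^2,\qquad\sup_{t\le T}\|\eta_\eps*\rho^N_t-r\|_\infty\le C\eps .
\]
\end{lem}

\begin{proof}
Take $c_0\le1$ and let $D=\sum_im_i|x_i-z_i|^2$, so that $D(0)=0$. We work on the maximal subinterval of $[0,T]$ on which the solution exists and $D\le\eps^{d+4}$.

\underline{Step 1: the mollified density stays close to $r$.}
The function $\eta_\eps*\sigma_t$ is uniformly bounded, and $\eta$ is bounded away from zero on some ball. By a covering argument, $\sigma_t(B(x,(R+1)\eps))\le C\eps^d$ for every $x$.

For the periodised kernel we have $|\eta_\eps(x-x_i)-\eta_\eps(x-z_i)|\le C\eps^{-d-1}|x_i-z_i|$. The left-hand side vanishes unless $z_i\in B(x,(R+1)\eps)$ or $|x_i-z_i|\ge\eps$. By the Cauchy--Schwarz inequality,
\[
\|\eta_\eps*(\rho_t^N-\sigma_t)\|_\infty\le C\eps^{-d-1}\big(\eps^{d/2}\sqrt D+\eps^{-1}D\big)\le C\eps .
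\]
Together with Theorem \ref{T:loc}, this gives $\|\eta_\eps*\rho_t^N-r\|_\infty\le C\eps$. For small $\eps$, both $\eta_\eps*\rho^N_t$ and $\eta_\eps*\rho^\eps$ therefore take values in a fixed compact subinterval of $I$, on which $c\le p'\le C$.

\underline{Step 2: the differential inequality.}
Apply Lemma \ref{L:comp} with $\pi=\pi_\eps[\rho^N_t]$ and $\tilde\pi=\pi_\eps[\rho^\eps]$. Then $\|\nabla^2\tilde\pi\|_\infty\le C$, and
\[
Q=\eta_\eps*q,\qquad q=p(\eta_\eps*\rho_t^N)-p(\eta_\eps*\rho^\eps).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{inv}
\|\nabla^jQ\|_\infty\le C\eps^{-j-d/2}\|q\|_2,\qquad j=1,2 .
\end{equation}
By Step 1, $|q|$ is comparable to $|\eta_\eps*(\rho^N_t-\rho^\eps)|$, and
\[
\int Q\diff(\rho_t^N-\sigma_t)=\int q\,\eta_\eps*(\rho^N_t-\rho^\eps)\diff x-\int q\,\eta_\eps*(\sigma_t-\rho^\eps)\diff x\ge c\|q\|_2^2-\Delta\|q\|_2 .
\]
Young's inequality now yields
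\[
D'+c\|q\|_2^2\le C\big(D+\eps^{-d-4}D^2+\Delta^2\big)\le C(D+\Delta^2).
\]
By Gr\"onwall's lemma, $D(t)+\int_0^t\|q\|_2^2\diff s\le C_1\Delta^2$, with $C_1$ independent of $c_0$. Choose $c_0\le1/(2C_1)$. Then $D\le\eps^{d+4}/2$, and by Step 1 the solution can be continued. Hence the maximal interval is $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:part}]
Suppose first that $\Delta^2\le c_0\eps^{d+4}$. The estimates for positions and densities follow from Lemma \ref{L:stab} and Theorem \ref{T:loc} by the triangle inequality. For the velocities, write
\[
\dot x_i-\partial_tY_{a_i}=-\nabla Q(x_i)-\big(\nabla\pi_\eps[\rho^\eps](x_i)-\nabla p(r)(Y_{a_i})\big).
\]
By \eqref{inv}, $\int_0^T\|\nabla Q\|_\infty^2\diff t\le C\eps^{-2-d}\Delta^2\le C\eps^2$. The bracket is bounded by $C(\eps+|x_i-Y_{a_i}|)$. It remains to bound $\Delta$.

\underline{Case (G).} For fixed $(t,x)$, put $\varphi(\alpha)=\sum_ar_a^0(\alpha)\,\eta_\eps(x-X_a^\eps(t,\alpha))$, with the periodised kernel. Then
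\[
\eta_\eps*\rho^\eps(t,x)=\int\varphi\diff\alpha,\qquad
\eta_\eps*\sigma_t(x)=\frac{h^d\sum_k\varphi(hk)}{h^d\sum_kr^0(hk)},
\]
where the sums run over the grid. For a smooth periodic function $\psi$ and any integer $n>d$,
\[
\Big|h^d\sum_k\psi(hk)-\int\psi\diff\alpha\Big|=\Big|\sum_{j\in\mathbb Z^d\setminus\{0\}}\hat\psi(j/h)\Big|\le C_nh^n\|\psi\|_{C^n},
\]
where $\hat\psi$ denotes the Fourier coefficients. Since $\|\varphi\|_{C^n}\le C_n\eps^{-d-n}$, we get $\Delta\le C_n\eps^{-d}(h/\eps)^n\le C_n\eps^{n\delta-d}$. For large $n$ and small $\eps$ this is below the required threshold.

\underline{Case (R).} For fixed $(t,x)$, the variables $\eta_\eps(x-z_i(t))$ are independent and have mean $\eta_\eps*\rho^\eps(t,x)$. Their supremum and their variance are both at most $C\eps^{-d}$. Put $\lambda=\frac12\sqrt{c_0}\,\eps^{2+d/2}$. Bernstein's inequality gives
\[
\mathbb P\big(|\eta_\eps*(\sigma_t-\rho^\eps)(x)|>\lambda\big)\le2\exp(-cN\eps^d\lambda^2)\le2\exp(-c\eps^{-\delta}).
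\]
The function $\eta_\eps*(\sigma_t-\rho^\eps)$ is Lipschitz in $(t,x)$ with constant $C\eps^{-d-1}$. A union bound over a net of $O(\eps^{-C})$ points therefore gives $\mathbb P(\Delta>2\lambda)\le\exp(-\eps^{-\delta/2})$ for small $\eps$.
\end{proof}

\section{Stability of measure solutions, and the sharp number of particles}\label{S5}

In the proof of Theorem \ref{T:rel} we use the notation
\[
\begin{gathered}
g=\rho-r,\qquad\rho_\eps=\eta_\eps*\rho,\qquad r_\eps=\eta_\eps*r,\qquad g_\eps=\eta_\eps*g,\\
q=p(\rho_\eps)-p(r_\eps),\qquad Q=\eta_\eps*q,\qquad H=\int e(\rho_\eps|r_\eps)\diff x .
\end{gathered}
\]
By \eqref{Psi1}, $H$ is comparable to $\int\Psi(g_\eps)\diff x$. The special form of the kernel is needed to control the commutator
\[
\cR=\eta_\eps*\DIV(Ug)-\DIV(Ug_\eps).
\]

\begin{lem}\label{L:comm}
For the Bessel kernel, $|\int q\cR\diff x|\le CH$. For the Gaussian kernel,
\[
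\Big|\int q\cR\diff x\Big|\le CH\log(\mathrm e+1/H)+C\eps .
\]
\end{lem}

\begin{proof}
\underline{The Bessel kernel.} Let $L=(1-\eps^2\sum_j\partial_j^2)^\ell$. Convolution with $\eta_\eps$ is $L^{-1}$, so
\[
\cR=L^{-1}\big(\DIV(ULg_\eps)-L\DIV(Ug_\eps)\big).
\]
The commutator of the first-order operator $\DIV(U\,\cdot)$ with a constant-coefficient operator of order $2j$ has order at most $2j$. Expanding $L$ and moving all derivatives to the left, we find
\[
\cR=\sum_{|\beta|\le2\ell}L^{-1}(\eps\partial)^\beta(c_\beta^\eps g_\eps),\qquad\|c_\beta^\eps\|_\infty\le C .
\]
The symbols $\xi^\beta(1+|\xi|^2)^{-\ell}$ satisfy Mikhlin's condition, which is invariant under dilations. By Mikhlin's theorem and transference to the torus \cite{Gr}, the map $g_\eps\mapsto\cR$ is bounded on $L^s(\T^d)$ for $1<s<\infty$, uniformly in $\eps$. The claim follows from \eqref{Psi1} and \eqref{Psi2}.

\underline{The Gaussian kernel.} If $H=0$, then $q=0$, so we may assume $H>0$. We have
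\[
\cR(x)=\int_{\R^d}\nabla\eta_\eps(x-y)\cdot\big(U(y)-U(x)\big)\diff g(y)-g_\eps\DIV U(x).
\]
Put $\zeta^{ij}(z)=z_iz_j\eta(z)$. We expand $U$ to first order and use $\nabla\eta=-z\eta$ and $|z|^3\eta\le C\eta_2=C\eta_{\sqrt3}*\eta$. This gives
\begin{equation}\label{G1}
|\cR|\le C|g_\eps|+C\sum_{i,j}|\zeta^{ij}_\eps*g|+C\eps\,\eta_{\sqrt3\eps}*(\rho_\eps+r_\eps).
\end{equation}

Fix $\chi\in C_c^\infty(\R^d)$ equal to one on the unit ball, and let $\lambda\ge1$. The Fourier transform of $\zeta^{ij}$ is $(\delta_{ij}-\xi_i\xi_j)e^{-|\xi|^2/2}$. Hence $\zeta^{ij}=k*\eta+k'*\eta_{1/2}$, where
\[
\hat k=(\delta_{ij}-\xi_i\xi_j)\chi(\xi/\sqrt\lambda),\qquad\hat k'=(\delta_{ij}-\xi_i\xi_j)\big(1-\chi(\xi/\sqrt\lambda)\big)e^{-3|\xi|^2/8}.
\]
By scaling, $\|k\|_{L^1(\R^d)}\le C\lambda$. Moreover, $\|k'\|_{L^1(\R^d)}\le C\|\hat k'\|_{H^d(\R^d)}\le Ce^{-\lambda/4}$. Since $\eta_{1/2}\le2^d\eta$ and $|g|\le\rho+r$,
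\begin{equation}\label{G2}
|\zeta_\eps^{ij}*g|\le|k|_\eps*|g_\eps|+2^d|k'|_\eps*(\rho_\eps+r_\eps).
\end{equation}

In \eqref{G1} and \eqref{G2} we factor out the $L^1$ norm of each convolution kernel and then apply \eqref{Psi1} and \eqref{Psi2}. Since $\int\Psi(\rho_\eps+r_\eps)\diff x\le C(H+1)$, we obtain
\[
\Big|\int q\cR\diff x\Big|\le C\lambda H+C(e^{-\lambda/4}+\eps)(H+1).
\]
The choice $\lambda=4\log(\mathrm e+1/H)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rel}]
Put $b=\nabla(p(r)-\pi_\eps[r])$. Both kernels are even and have finite second moments, so $\|b\|_\infty\le C\eps^2$ as in \eqref{cons}. The two velocities are related by
\begin{equation}\label{uU}
u-U=(w-W)+b-\nabla Q .
\end{equation}

\underline{Step 1: the kinetic part.}
Test the continuity equation with $\frac12|W|^2$ and the momentum equation with $-W$, and add half of the energy inequality. Since $\partial_tW+(u\cdot\nabla)W=((u-U)\cdot\nabla)W$, we obtain, for almost every $t$,
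\begin{align*}
\frac12\int|w-W|^2\diff\rho_t+\frac12\tr\nu_t(\T^d)\le{}&\frac12\int|w_0-W^0|^2\diff\rho_0-\int_0^t\!\!\int\nabla W:\diff\nu_s\diff s\\
&-\int_0^t\!\!\int(w-W)\cdot\big((u-U)\cdot\nabla\big)W\diff\rho_s\diff s .
\end{align*}
As $\nu_s$ is positive semi-definite, its total variation is at most $C\tr\nu_s(\T^d)$. By \eqref{uU} and Young's inequality, the last two terms are bounded by
\begin{equation}\label{kin}
\frac14\int_0^t\!\!\int|\nabla Q|^2\diff\rho_s\diff s+C\int_0^t(\cE+\eps^4)\diff s .
\end{equation}

\underline{Step 2: the internal energy.}
For fixed $\eps$, the function $\rho_\eps$ is positive, of class $C^2$ in $x$, and Lipschitz in $t$. Let $D_t=\partial_t+U\cdot\nabla$. The chain rule and the two continuity equations give
\[
D_t\,e(\rho_\eps|r_\eps)=q\,D_tg_\eps+p(\rho_\eps|r_\eps)D_tr_\eps,\qquad
D_tg_\eps=-\DIV\eta_\eps*\big(\rho(u-U)\big)-g_\eps\DIV U-\cR .
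\]
Therefore
\[
H'=\int\nabla Q\cdot(u-U)\diff\rho_t-\int q\cR\diff x+\int\big(e(\rho_\eps|r_\eps)-qg_\eps\big)\DIV U\diff x+\int p(\rho_\eps|r_\eps)D_tr_\eps\diff x .
\]
The last two integrals are at most $CH$ by \eqref{Psi1}. Inserting \eqref{uU} in the first one, we find
\begin{equation}\label{int}
H'\le-\frac12\int|\nabla Q|^2\diff\rho_t+C(\cE+\eps^4)+\Big|\int q\cR\diff x\Big| .
\end{equation}

\underline{Step 3: conclusion.}
Adding \eqref{kin} and the time integral of \eqref{int}, we arrive at
\[
\cE(t)+\frac14\int_0^t\!\!\int|\nabla Q|^2\diff\rho_s\diff s\le\cE(0)+C\int_0^t\Big(\cE+\eps^4+\Big|\int q\cR\diff x\Big|\Big)\diff s .
\]
For the Bessel kernel, Lemma \ref{L:comm} and Gr\"onwall's lemma bound the left-hand side by $C(\cE(0)+\eps^4)$.

For the Gaussian kernel, let $\mu(s)=s\log(\mathrm e+1/s)$. This function is increasing, so the left-hand side is at most
\[
y(t):=\cE(0)+C\eps+C\int_0^t\mu(\cE)\diff s,\qquad\text{and}\qquad y'\le C\mu(y).
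\]
Integrating this inequality gives $y(T)\le Cy(0)^\kappa$ for some $\kappa>0$.

In both cases \eqref{uU} now gives the bound on $u-U$, and Lemma \ref{L:W} gives the bound on $d_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iid}]
Suppose that $N\eps^d\to\infty$. Here $\cE(0)=H(0)$, and $g_\eps(0,x)$ is an average of $N$ independent centred variables whose $s$-th absolute moments are at most $C\eps^{-d(s-1)}$. For $s\ge2$ and $N\eps^d\ge1$, Rosenthal's inequality gives
\[
\mathbb E|g_\eps(0,x)|^s\le C\big((N\eps^d)^{-s/2}+(N\eps^d)^{1-s}\big)\le\frac C{N\eps^d}.
\]
Taking $s=2$ and $s=\max\{2,\gamma+1\}$, we get $\mathbb E\,\cE(0)\le C/(N\eps^d)$. Also $d_2(\rho_0^N,r^0)\to0$ in probability, by the law of large numbers. Theorem \ref{T:rel} shows that both left-hand sides of \eqref{relest} tend to zero in probability. Since $H$ is continuous in time and $\Psi(s)\ge c\min\{s^2,|s|\}$, the convergence in $L^1$ follows.

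Conversely, suppose that $N\eps^d\le C_0$ along a subsequence. We show that $\eta_\eps*(\rho^N-r^0)$ cannot tend to zero in $L^1$ along it, for any probability measures $\rho^N$ with at most $N$ atoms.

Assume that it does. Let $\phi$ be the normalised indicator function of a ball of volume $1/(2C_0)$. Given $\lambda>0$, choose a Schwartz function $\phi'$ with compactly supported Fourier transform and $\|\phi-\phi'\|_{L^1}\le\lambda$. Since $\hat\eta$ is smooth and positive, $\phi'=k*\eta$ for a Schwartz function $k$. Hence
\[
\|\phi_\eps*(\rho^N-r^0)\|_1\le2\lambda+\|k\|_{L^1}\|\eta_\eps*(\rho^N-r^0)\|_1 .
\]
As $\lambda$ is arbitrary, $\phi_\eps*\rho^N\to r^0$ in $L^1$. But $\phi_\eps*\rho^N$ vanishes outside a set of measure at most $N\eps^d/(2C_0)\le\frac12$, while $r^0$ is bounded away from zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counter}]
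Let $\chi\ge0$ be smooth, even and compactly supported, with $\chi=1$ on $[-\frac14,\frac14]$ and $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. Put $\eta(z)=\prod_i\chi(z_i)$.

At each point $\alpha$ of the grid of mesh $\eps$, place any number of particles with total mass $\eps^d$ and desired velocity $W^0(\alpha)$. Then $\eta_\eps*\rho_0^N\equiv1$, so $\cE(0)=0$. The system \eqref{part} has a global solution because $\nabla K_\eps$ is Lipschitz. By uniqueness, coincident particles stay together. Thus $\rho_\eps:=\eta_\eps*\rho^N_t$ is at least $1$ on the set $E_\eps$ of points within distance $\eps/4$ of a particle.

Suppose that $r(t)\not\equiv1$ and $\rho_\eps\to r(t)$ in $L^1$. Since $r(t)$ has mean one, there are $c>0$ and a ball $G$ on which $r(t)\le1-c$. On $G\cap E_\eps$ we have $\rho_\eps-r\ge c\rho_\eps$, so $\int_{G\cap E_\eps}\rho_\eps\diff x\to0$.

For small $\eps$, each particle in the concentric ball $G'$ of half the radius contributes at least $|B(0,\frac14)|$ times its mass to this integral. Hence $\rho_t^N(G')\to0$. This is impossible, because $\rho_t^N$ converges weakly to $r(t)>0$.
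\end{proof}

\appendix

\section{Uniform estimates for the nonlocal solutions}\label{App}

We prove Proposition \ref{P:unif}. We drop the superscript $\eps$, and write $\rho_\eps=\eta_\eps*\rho$ and $\pi=\eta_\eps*p(\rho_\eps)$. Fix $s\ge2$ and put
\[
\sN=1+\sum_a\|A_a-\mathrm{id}\|_{H^s},\qquad\mathsf D^2=\sum_{|\beta|=s}\|\partial^\beta\rho_\eps\|_2^2 .
\]
The symbol $O(y)$ stands for a function whose $L^2$ norm is at most $Cy$.

By \eqref{ctrl} and \eqref{repr}, each $\rho_a$ is bounded in $C^2$ and bounded away from zero. The matrices $(\nabla A_a)^{-1}$ are bounded in $C^1$, and so are the velocities $u_a=W_a^0(A_a)-\nabla\pi$. By \eqref{M2},
\begin{equation}\label{a0}
\|W_a^0(A_a)\|_{H^s}+\|\rho_\eps\|_{H^{s-1}}+\|\pi\|_{H^{s-1}}\le C\sN .
\end{equation}
For $|\beta|=s$, \eqref{M3} and \eqref{a0} give
\begin{equation}\label{a1}
\partial^\beta p(\rho_\eps)=p'(\rho_\eps)\partial^\beta\rho_\eps+O(\sN),\qquad\text{and so}\qquad\|\pi\|_{H^s}\le C(\sN+\mathsf D).
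\end{equation}
We introduce the good unknowns and their energy,
\[
\xi_a^\beta=(\nabla A_a)^{-1}\partial^\beta A_a\quad(|\beta|=s),\qquad
\mathsf E=1+\frac12\sum_{|\beta|=s}\sum_a\int\rho_a|\xi_a^\beta|^2\diff x .
\]
By \eqref{ctrl}, $\mathsf E$ is comparable to $\sN^2$.

\underline{Step 1: the equation for $\xi_a^\beta$.}
Let $D_a=\partial_t+u_a\cdot\nabla$. Applying $\partial^\beta$ to the transport equation in \eqref{repr}, we get
\[
D_a\partial^\beta A_a+(\nabla A_a)\partial^\beta u_a=\mathcal C .
\]
Here $\mathcal C$ is a linear combination of products $\partial^{\beta'}\nabla^2A_a\,\partial^{\beta''}\nabla u_a$ with $|\beta'|+|\beta''|=s-2$. By \eqref{M1}, \eqref{a0} and \eqref{a1},
\[
\|\mathcal C\|_2\le C\big(\sN+\|u_a\|_{H^{s-1}}\big)\le C(\sN+\mathsf D).
\]
Differentiating the same transport equation once gives $D_a(\nabla A_a)^{-1}=\nabla u_a(\nabla A_a)^{-1}$. Since $\partial^\beta u_a=-\nabla\partial^\beta\pi+O(\sN)$, we conclude that
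\begin{equation}\label{a2}
D_a\xi_a^\beta=\nabla\partial^\beta\pi+O(\sN+\mathsf D).
\end{equation}

\underline{Step 2: the highest derivatives of the density.}
By \eqref{repr}, $\rho_a$ is a smooth function of $x$ and of $f=(A_a-\mathrm{id},\nabla A_a)$, and $\|f\|_{H^{s-1}}\le C\sN$. Using \eqref{M3} and the formula for the derivative of a determinant, we obtain
\begin{equation}\label{a3}
\partial^\beta\rho_a=\rho_a\tr\big((\nabla A_a)^{-1}\nabla\partial^\beta A_a\big)+O(\sN)=\DIV(\rho_a\xi_a^\beta)+O(\sN).
\end{equation}

\underline{Step 3: the energy estimate.}
By the continuity equation for $\rho_a$,
\[
\mathsf E'=\sum_{|\beta|=s}\sum_a\int\rho_a\xi_a^\beta\cdot D_a\xi_a^\beta\diff x .
\]
We insert \eqref{a2} and integrate by parts. The potential is the same for all groups, so we may sum \eqref{a3} over $a$. With \eqref{a1} this gives
\[
\mathsf E'\le-\sum_{|\beta|=s}\int\partial^\beta\pi\,\partial^\beta\rho\diff x+C\sN(\sN+\mathsf D).
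\]
Since $\eta$ is even, $\int\partial^\beta\pi\,\partial^\beta\rho\diff x=\int\partial^\beta p(\rho_\eps)\,\partial^\beta\rho_\eps\diff x$. Using \eqref{a1} once more, and $p'\ge c$ on $J$, we arrive at
\[
\mathsf E'\le-c\mathsf D^2+C\sN(\sN+\mathsf D)\le C\mathsf E .
\]
As $\mathsf E(0)=1$, Gr\"onwall's lemma bounds $\sN$ on $[0,t_1]$, for every $s$. The bound on $\partial_tA_a=-(\nabla A_a)u_a$ in $H^s$ follows from the bound on $A_a-\mathrm{id}$ in $H^{s+2}$, by \eqref{M1} and \eqref{M2}. \qed

\end{document}
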